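\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}

\title{Thick Cutsets and Cubulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We weaken Ashcroft's link condition for cubulating a group that acts geometrically on a $CAT(0)$ polygonal complex. The cutsets in the links no longer have to be $\pi$-separated: it is enough that they can be thickened to $\pi$-convex subgraphs. For hyperbolic groups we also remove the requirement that cutsets separate all distant pairs of points. The new condition can be verified for whole classes of complexes at once. We prove that a group acting geometrically on a simply connected triangle complex is virtually special if each edge lies in at most three triangles and each link has girth at least $7$. This bound on the girth is sharp. The same conclusion holds for at most four triangles and girth at least $70$. We also prove that a trivalent triangle of finite groups has virtually special fundamental group whenever its links have girth at least $6$ and not all have girth $6$.
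\end{abstract}

\section{Introduction}

\subsection{Cubulating groups from their links}

An action on a $CAT(0)$ cube complex says a great deal about a group. A group with a codimension-$1$ subgroup acts on such a complex without a fixed point \cite{Sag95}, and so fails Property $(T)$ \cite{NR98}. A hyperbolic group with a proper cocompact action is virtually special \cite{Ago13,HW08}, and hence linear over $\mathbb{Z}$. It is therefore useful to be able to detect these actions locally.

For a group acting on a $CAT(0)$ polygonal complex, the natural local objects are the links of vertices. Hruska--Wise \cite[Example 4.3]{HW14} build walls when the edges of each link are partitioned into $\pi$-separated cutsets. Ashcroft \cite[Theorem A]{Ash20} replaced the partition by a positive solution to a system of \emph{gluing equations}, and later used a similar hypothesis to obtain the Haagerup property for non-discrete groups \cite{Ash21}. In all three results the cutsets are $\pi$-separated, so that the walls are convex trees. Such cutsets may not exist, and for the specific links treated in \cite{Ash20} they were found by computer.

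We allow the points of a cutset to be close together. A \emph{thick cutset} is a set of vertices of a link, with a sign on each complementary component and a choice of adjacent faces, called \emph{flaps}. It is \emph{convex} if the vertices and flaps together form a $\pi$-convex subgraph. Without flaps, this is exactly $\pi$-separation. A \emph{cutset system} is an invariant weighted family of thick cutsets that solves the gluing equations. It is \emph{separating} if all long geodesics cross it, and \emph{filling} if each face contains a vertex in whose link every cycle receives both signs from some cutset. Precise definitions are in Section \ref{sec:defs}.

\begin{theoremalph}\label{thm:A}
Let $G$ act properly discontinuously and cocompactly on a $CAT(0)$ polygonal complex $X$, and suppose that $X$ carries a convex cutset system.
\begin{enumerate}[label=(\roman*)]
\item If each edge of $X$ lies in at least two faces, and some cutset of the system uses both signs, then $G$ has a finitely generated free subgroup of codimension $1$.
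\item If the system is separating, then $G$ acts properly discontinuously on a $CAT(0)$ cube complex. The action is cocompact when $G$ is hyperbolic.
\item If the system is filling and $G$ is hyperbolic, then $G$ is virtually special.
\end{enumerate}
\end{theoremalph}

Theorem A of \cite{Ash20} is a special case of (i) and (ii) in which there are no flaps (Proposition \ref{prop:ashcroft}). Besides allowing flaps, Theorem \ref{thm:A} does not ask for regular faces, or for cutsets at every vertex. Part (iii) makes no demand on pairs of points at distance at least $\pi$ in a link.

\subsection{Applications}

A thick cutset can be as small as a path of three edges. This lets us solve the gluing equations knowing only the valence and girth of the links. The \emph{thickness} of a triangle complex is the largest number of triangles containing one edge.

\begin{theoremalph}\label{thm:B}
Let $G$ act properly discontinuously and cocompactly on a simply connected triangle complex $X$. Suppose that either
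\begin{enumerate}[label=(\roman*)]
\item $X$ has thickness at most $3$ and every link has girth at least $7$, or
\item $X$ has thickness at most $4$ and every link has girth at least $70$.
\end{enumerate}
Then $G$ is hyperbolic and virtually special.
\end{theoremalph}

The case of (i) in which every link is the minimal generalized quadrangle is due to Ashcroft \cite[Corollary B]{Ash20}. The number $7$ is optimal: the $\tilde A_2$-groups of order $2$ act on complexes of thickness $3$ with links of girth $6$, and have Property $(T)$ \cite{CMS94}. Some bound on thickness is also needed, since in thickness $18$ there are examples with Property $(T)$ and arbitrarily large girth \cite{LMW19}. We have not tried to optimize the number $70$.

Our second application is to the $k$-fold generalized triangle groups of Lubotzky--Manning--Wilton \cite{LMW19}. Caprace--Conder--Kaluba--Witzel \cite{CCKW22} found hyperbolic examples with Property $(T)$ for $k=5$, and gave experimental evidence against such examples for $k=3$. Ashcroft cubulated $3$-fold groups built from five particular graphs \cite[Corollary C]{Ash20}, and groups whose links are suitably deep covers. Call a triangle of groups \emph{trivalent} if the face group has index $3$ in each edge group. This includes all $3$-fold generalized triangle groups in the sense of \cite{CCKW22}.

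\begin{theoremalph}\label{thm:C}
Let $G$ be the fundamental group of a trivalent triangle of finite groups. Suppose that its three links have girth at least $6$, and that one has girth greater than $6$. Then $G$ is hyperbolic and virtually special. In particular, $G$ is linear over $\mathbb{Z}$ and does not have Property $(T)$.
\end{theoremalph}

We do not treat triangles with a link of girth $4$, or with three links of girth $6$. None of our proofs uses a computer.

\subsection{Structure of the paper}

In Section \ref{sec:general} we splice thick cutsets into immersed graphs. The splicing follows \cite{Ash20}, which builds on \cite{Man10,CM11}. Our graphs are not convex, but become so when the flaps are attached, much like the carriers of walls in \cite{Wis04}. For part (iii) of Theorem \ref{thm:A} we show that the dual cube complex has virtually free cell stabilizers, and apply a theorem of Groves--Manning. The strategy of controlling stabilizers in this way comes from \cite{GM23}; see also \cite{HM26}. This step needs only undistorted walls (Theorem \ref{thm:filling}), and we use that extra freedom for girth $7$ and for triangle groups. Section \ref{sec:thickness} proves Theorem \ref{thm:B}, and Section \ref{sec:triangle} proves Theorem \ref{thm:C}.

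\section{Cubulating with thick cutsets}\label{sec:general}

Throughout this section, $X$ is a $CAT(0)$ complex of convex Euclidean or hyperbolic polygons, and $G$ acts on it properly discontinuously and cocompactly by cellular isometries. We fix a $G$-invariant subdivision $X'$ of $X$ into convex polygons, possibly $X$ itself. Cells and links are those of $X'$ unless we say otherwise. Thus the vertices and edges of $Lk(v)$ are the edges and faces of $X'$ at $v$, and $Lk(v)$ has the angular metric. \emph{Virtually special} means virtually the fundamental group of a compact special cube complex.

\subsection{Some conditions on cutsets}\label{sec:defs}

\begin{definition}[\emph{Thick cutset}]
A \emph{thick cutset} at a vertex $v$ consists of:
\begin{enumerate}[label=\roman*)]
\item a set $C$ of vertices of $Lk(v)$,
\item a locally constant \emph{sign} function $Lk(v)-C\to\{+,-\}$,
\item a set of faces at $v$, the \emph{flaps}, and for each flap $f$ a side $b(f)$ of $f$, its \emph{base}.
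\end{enumerate}
For each flap $f$ and each side $e$ of $f$ at $v$ we require the following. If $e\neq b(f)$, then $e\in C$. If $e=b(f)$, then $e\notin C$ and no other flap contains $e$.

Let $K\subseteq Lk(v)$ be the union of $C$ and the closed edges given by the flaps. The thick cutset is \emph{convex} if $K$ contains every geodesic of $Lk(v)$ that has length less than $\pi$ and endpoints in $K$. The \emph{germ} along $e\in C$ records the signs of the faces containing $e$, which of these faces are flaps, and the bases of those flaps.
\end{definition}

We allow the sign function to be constant.

\begin{definition}[\emph{Cutset system}]
A \emph{cutset system} is a $G$-set of \emph{pieces}, with finitely many orbits. Each piece $P$ is assigned, $G$-equivariantly, a vertex, a thick cutset at that vertex, a real weight $\mu(P)>0$, and a \emph{label} $\lambda(P,e)$ for each $e\in C(P)$. Labels lie in some $G$-set, and the label must determine the germ along $e$. For every edge $e=uv$ and every label $\lambda$ we require the \emph{gluing equation}
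\[
\sum_{P\text{ at }u,\ \lambda(P,e)=\lambda}\mu(P)=\sum_{P\text{ at }v,\ \lambda(P,e)=\lambda}\mu(P).
\]
The system is \emph{convex} if all its thick cutsets are convex.
\end{definition}

One can always use the germs as labels. Finer labels will let us forbid certain gluings.

\begin{definition}[\emph{Separating and filling}]
A geodesic $\gamma$ \emph{crosses} the system at an interior point $x$ if either
\begin{enumerate}[label=\roman*)]
\item $x$ is a vertex, and for some piece at $x$ the two directions of $\gamma$ lie outside $K$ and have opposite signs, or
\item $\gamma$ passes at $x$ from a face $f$ to a face $f'$ through the interior of an edge $e$, and in the germ of some piece along $e$ the faces $f,f'$ have opposite signs and are not flaps.
\end{enumerate}
The system is \emph{separating} if, for some $L$, all geodesics of length $L$ cross it.

A vertex $v$ of $X'$ is \emph{split} if, for each embedded cycle in $Lk(v)$, the sign function of some piece at $v$ takes both values on that cycle. The system is \emph{filling} if each closed face of the unsubdivided complex $X$ contains a split vertex.
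\end{definition}

\subsection{Comparison with separated cutsets}

We use the terminology of \cite[Section 2.1]{Ash20}, reading data on $G\backslash X$ as $G$-invariant data on $X$. This subsection is not needed later.

\begin{prop}\label{prop:ashcroft}
If $G\backslash X$ is gluably weakly $\pi$-separated, then the hypotheses of Theorem \ref{thm:A}(i) hold. If it is gluably $\pi$-separated, then those of Theorem \ref{thm:A}(ii) hold.
\end{prop}

\begin{proof}
We are given weighted pairs $(C,\Pi)$, where $C$ is a $\pi$-separated cutset and $\Pi$ is a partition of its complementary components into at least two classes. For vertex cutsets take $X'=X$. For edge cutsets the faces are regular, and we take the barycentric subdivision, in which the axes of symmetry of the faces are edge paths.

Replace $(C,\Pi)$ by $2^{|\Pi|}$ pieces without flaps, one for each choice of signs on the classes, and share its weight equally among them. If $\Pi$ induces the partition $\Pi_e$ of the faces containing $e\in C$, then each choice of signs on $\Pi_e$ receives the fraction $2^{-|\Pi_e|}$ of the weight. Hence Ashcroft's gluing equations imply ours. For edge cutsets we also put a piece at the centre of a face for each axis and each signing of its two sides that occurs. Its weight is the total weight of that signing at either end of the axis.

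This is a convex system, and some piece uses both signs. The links in \cite{Ash20} are connected with no vertices of degree $1$, so the first claim follows.

In the vertex separated case, a long geodesic passes through a vertex or crosses an edge. Ashcroft's conditions supply a pair $(C,\Pi)$ separating any two directions at distance at least $\pi$, and one separating any two faces along a common edge. So the system is separating.

In the edge separated case, a long geodesic either contains an edge of $X$, or traverses a face of $X$ between boundary points not on a common side. In the first case it crosses the system at the midpoint of the edge. In the second, the two points do not lie in a common closed chamber of the dihedral group of the face, so some axis strictly separates them. That axis belongs to a proper cutset, and the geodesic crosses the system there.
\end{proof}

\begin{remark}
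Theorem \ref{thm:A} is strictly more general, even without flaps. The Heawood graph has no $3$-separated cutset. Indeed, it is $3$-connected and has no three vertices at mutual distance $3$. Also, each side of a minimal $3$-separated edge cutset would contain two independent cycles, and hence at least $8$ of the $14$ vertices. So \cite[Theorem A]{Ash20} does not apply to an equilateral triangle complex with such a link.

On the other hand, for a triangle of finite groups with links of girth at least $6$, Theorem \ref{thm:A}(iii) needs only hyperbolicity and a single $3$-separated edge cutset in one link. Take its translates, and splice them at the midpoints of the opposite edges. These midpoints are split. Section 5.1 of \cite{Ash20} treats such groups under the additional hypothesis of strong separation.
\end{remark}

\subsection{Hypergraphs and their carriers}

Fix a cutset system.

\begin{lemma}\label{lem:sigma}
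There is a graph $\Sigma$, with a free cocompact $G$-action without inversions, and an equivariant immersion $\Sigma\to X'^{(1)}$, with the following properties. Each vertex of $\Sigma$ is equivariantly assigned a piece at its image, and the edges at that vertex map bijectively to $C$. Every piece occurs. The pieces at the two ends of an edge give it the same label.
\end{lemma}

\begin{proof}
Modulo $G$, the gluing equations are a finite homogeneous linear system with integer coefficients. We may therefore assume that each $\mu(P)$ is a positive integer divisible by $2|G_P|$. For each orbit $GP$ take $\mu(P)/|G_P|$ copies of $G$, mapping to $GP$ by $g\mapsto gP$. Their union is a free $G$-set $V$ with $\mu(P)$ points over each piece $P$.

For an edge $e=uv$ and a label $\lambda$, let $A_u,A_v\subseteq V$ consist of the points over $u$, respectively $v$, whose piece gives $e$ the label $\lambda$. Then $|A_u|=|A_v|$. The finite stabilizer $F$ of $(e,\lambda)$ acts freely on $A_u\sqcup A_v$, with an even number of orbits.

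If $F$ fixes $u$, join $A_u$ to $A_v$ along an $F$-equivariant bijection. Otherwise each orbit meets both sets. In that case pair up the orbits. For each pair, choose $x\in A_u$ in one orbit and $y\in A_v$ in the other, and join $gx$ to $gy$ for all $g\in F$. Do this for one $(e,\lambda)$ in each $G$-orbit, and translate.
\end{proof}

We call the components of $\Sigma$ \emph{hypergraphs}. The stabilizer $H_\Lambda$ of a hypergraph $\Lambda$ acts freely and cocompactly on it, and each bounded subset of $X$ meets finitely many hypergraphs.

Let $T$ be the universal cover of a hypergraph, and let $f$ be a flap of the piece at a vertex $p$ of $T$. Since germs agree along edges, the path $\partial f-b(f)$ lifts uniquely to a path in $T$ through $p$, and $f$ is a flap with the same base at each vertex of the lift. Attach one copy of $f$ along each such lift, with a new edge for its base. The resulting complex $N$ is the \emph{carrier}. It collapses to $T$, and the map $N\to X$ sends the link of each vertex isomorphically to the corresponding subgraph $K$.

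\begin{definition}[\emph{Undistorted}]
The system is \emph{undistorted} if each map $T\to X$ is injective and is a quasi-isometric embedding.
\end{definition}

In this case each hypergraph $\Lambda$ is a tree embedded in $X$, and $H_\Lambda$ is finitely generated, free, and undistorted in $G$.

\begin{lemma}\label{lem:convex}
If the system is convex, then each carrier embeds as a convex subcomplex of $X'$. In particular, the system is undistorted.
\end{lemma}

\begin{proof}
Give $N$ its path metric. The cone on $K$ is convex in the cone on $Lk(v)$, so $N\to X$ is locally an isometric embedding at vertices. This is clear at all other points. As $N$ is simply connected, the map is an isometric embedding by \cite[Proposition II.4.14]{BH99}. The inclusion $T\subseteq N$ is a quasi-isometry.
\end{proof}

\subsection{Walls and the dual cube complex}\label{sec:walls}

Assume now that the system is undistorted.

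\begin{lemma}\label{lem:sides}
For each hypergraph $\Lambda$, there is a unique locally constant function $X-\Lambda\to\{+,-\}$ that agrees near each vertex of $\Lambda$ with the signs of its piece.
\end{lemma}

\begin{proof}
Let $M$ be an open regular neighbourhood of $\Lambda$. Germs agree along edges, so the signs define a locally constant function on $M-\Lambda$. Since $M$ is connected and $X$ is simply connected, the Mayer--Vietoris sequence shows that $\tilde H_0(M-\Lambda)\to\tilde H_0(X-\Lambda)$ is an isomorphism. So the function extends uniquely.
\end{proof}

The two level sets $\Lambda^+$ and $\Lambda^-$ are the \emph{sides} of $\Lambda$. If both are non-empty, we call the partition $\{\Lambda^+\cup\Lambda,\Lambda^-\}$ a \emph{wall}. Only finitely many walls separate two given points. Every hypergraph that defines a given wall contains the frontier of its halves, so there are finitely many of them. Hence $H_\Lambda$ has finite index in the stabilizer of the wall.

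Let $\mathcal{C}$ be the $CAT(0)$ cube complex dual to these walls \cite{Sag95,CN05,Nic04}. A vertex of $\mathcal{C}$ chooses one half of each wall, and any given point of $X$ lies in the chosen half of all but finitely many walls. Hyperplanes correspond to walls. Each point of $X$ determines a vertex, and the combinatorial distance between two such vertices is the number of walls separating the points.

If $G$ is hyperbolic, then it acts cocompactly on $\mathcal{C}$. This is Sageev's argument \cite[Theorem 3.1]{Sag97}. Transverse walls come from intersecting hypergraphs, and pairwise intersecting uniformly quasiconvex sets all meet a ball of uniform radius. So there are finitely many orbits of families of pairwise transverse walls, and \cite[Lemma 7.2]{HW14} applies.

\subsection{Filling systems and hyperbolic groups}

\begin{theorem}\label{thm:filling}
If $G$ is hyperbolic and $X$ carries an undistorted filling cutset system, then $G$ is virtually special.
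\end{theorem}

We use the following result.

\begin{theorem*}[{\cite[Theorems A and D]{GM23}}]
Let a hyperbolic group $G$ act cocompactly on a $CAT(0)$ cube complex with quasiconvex hyperplane stabilizers. Then the cell stabilizers are quasiconvex. If they are also virtually special, then so is $G$.
\end{theorem*}

By a \emph{$2$-cycle} we mean a rational cellular $2$-chain with zero boundary and possibly infinite support.

\begin{lemma}\label{lem:deep}
Suppose the system is undistorted. If the support of a $2$-cycle $z$ meets a side of a hypergraph $\Lambda$, then it contains points of that side arbitrarily far from $\Lambda$.
\end{lemma}

\begin{proof}
Let $z'\neq0$ be the restriction of $z$ to the faces on that side. All faces containing an edge outside $\Lambda$ lie on one side, so $\partial z'$ is supported in $\Lambda$. Suppose that $z'$ is supported in an $H_\Lambda$-cocompact subcomplex $Y\supseteq\Lambda$.

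The group $H_\Lambda$ is torsion-free, so acts freely on $Y$. As $\Lambda$ is contractible, there is an equivariant retraction $Y\to\Lambda$. It moves points a bounded distance, so the geodesic homotopy from the inclusion $Y\to X$ to this retraction is proper and fixes $\Lambda$. Hence the map $H_2^{lf}(Y,\Lambda;\Q)\to H_2^{lf}(X,\Lambda;\Q)$ on locally finite homology is zero. It is also injective, because there are no $3$-cells. Thus $z'=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $G$ be hyperbolic, and let $H$ be a quasiconvex subgroup that is not virtually free. Then some $H$-cocompact subcomplex supports a non-zero $2$-cycle.
\end{lemma}

\begin{proof}
Choose a connected $H$-cocompact subcomplex $Y$. By quasiconvexity, some $H$-cocompact subcomplex $Y'$ contains all geodesics between points of $Y$. Thus every loop in $Y$ is null-homotopic in $Y'$. Suppose that $Y'$ supports no non-zero $2$-cycle.

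The modules $C_i(Y')$ of finite rational chains are finitely generated projective $\Q H$-modules, and their $\Q H$-duals are the compactly supported cochains $C^i_c(Y')$. Our assumption says that the $\Q$-linear dual of $\delta:C^1_c(Y')\to C^2_c(Y')$ is injective. So $\delta$ is onto, and splits by projectivity. Dualizing over $\Q H$ gives an equivariant map $r:C_1(Y')\to C_2(Y')$ with $r\partial=\mathrm{id}$.

Let $I$ be the kernel of the augmentation $C_0(Y)\to\Q$. The map $\mathrm{id}-\partial r$ kills the finite $1$-cycles of $Y$, as they bound in $Y'$. It therefore induces a map $s:I\to C_1(Y')$ such that $\partial s$ is the inclusion. By projectivity, there is an equivariant retraction $\rho:C_0(Y')\to C_0(Y)$ preserving the augmentation. Then $\rho\partial:C_1(Y')\to I$ is a left inverse to $s$, so $I$ is projective. Hence $\mathrm{cd}_\Q H\leq1$. By Dunwoody's theorem \cite{Dun79}, the finitely generated group $H$ is virtually free, a contradiction.
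\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filling}]
The action on $\mathcal{C}$ is cocompact with quasiconvex hyperplane stabilizers. A cell stabilizer virtually fixes a vertex, and finitely generated virtually free groups are virtually special. So it suffices to show that a quasiconvex subgroup $H$ fixing a vertex $c$ of $\mathcal{C}$ is virtually free.

If it is not, Lemma \ref{lem:cycle} gives a $2$-cycle $z\neq0$ supported in $HQ$, for some compact $Q$. The support of $z$ is a union of faces of $X$, so contains a split vertex $v$. The faces of the support at $v$ carry a non-zero $1$-cycle in $Lk(v)$, and so contain an embedded cycle. Hence the support meets both sides of some hypergraph $\Lambda$. By Lemma \ref{lem:deep}, it goes arbitrarily far from $\Lambda$ on both sides.

For all but finitely many walls, $Q$ lies in the half chosen by $c$. So there is an $R$ such that a point of $Q$ in the unchosen half of any wall is within $R$ of each hypergraph defining that wall. Since $H$ fixes $c$, the same holds for all points of $HQ$. This is a contradiction.
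\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:convex} the system is undistorted, so (iii) follows from Theorem \ref{thm:filling}.

For (i), take a hypergraph $\Lambda$ with a face on each side, and let $N$ be its carrier. If such a face is a flap, then a second face containing its base lies on the same side and is not in $N$. So each side contains a point $x\notin N$. As $X$ has no free faces, a geodesic from $N$ to $x$ extends to a ray \cite[Proposition II.5.10]{BH99}. The distance to $N$ is a convex function on this ray, so beyond $x$ it is positive and tends to infinity. Thus both sides contain points arbitrarily far from $\Lambda$. The free group $H_\Lambda$ preserves the sides and is cocompact on $\Lambda$, so $H_\Lambda\backslash X$ has at least two ends.

For (ii), suppose that a geodesic $\gamma$ crosses the system at $x$. Take a hypergraph through the relevant piece, with carrier $N$. The set $\gamma\cap N$ is convex and has $x$ as an isolated point, so it equals $\{x\}$. The two components of $\gamma-x$ therefore lie on opposite sides. Different crossing points give different walls, so any two points $p,q$ are separated by at least $d(p,q)/L-1$ walls. Hence $G$ acts properly on $\mathcal{C}$. Cocompactness for hyperbolic $G$ was noted in Section \ref{sec:walls}.
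\end{proof}

\section{Triangle complexes of small thickness}\label{sec:thickness}

From now on, $X$ is a simply connected triangle complex with links of girth at least $6$. With equilateral Euclidean triangles it is $CAT(0)$. It is also systolic \cite{JS06}, and in particular is a flag simplicial complex. We identify the vertices of $Lk(v)$ with the neighbours of $v$. If the links have girth at least $7$, then triangles with angles $2\pi/7$ make $X$ a $CAT(-1)$ space, so the groups of Theorem \ref{thm:B} are hyperbolic. In this section $X'=X$.

\subsection{Thick cutsets from subgraphs}\label{sec:subgraphs}

A subgraph $S$ of a graph is \emph{$n$-convex} if it contains every reduced edge path of length less than $n$ with endpoints in $S$. A \emph{pendant} of $S$ is a vertex outside $S$ adjacent to $S$. If $S$ is $4$-convex, then $S$ is an induced subgraph, each pendant has exactly one neighbour in $S$, and no two pendants are adjacent.

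A non-empty $4$-convex subgraph $S\subseteq Lk(v)$ and a sign $\epsilon$ define a thick cutset, as follows. Put $C=V(S)$. Give the open edges of $S$ the sign $\epsilon$, and the rest of $Lk(v)-C$ the sign $-\epsilon$. The flaps are the triangles $vxy$ with $x\in S$. Such a flap has base $xy$ if $y\in S$, and base $vy$ if $y$ is a pendant. Then $K$ is the induced subgraph on $S$ and its pendants.

\begin{lemma}\label{lem:subgraph}
\begin{enumerate}[label=(\roman*)]
\item If $S$ is $5$-convex, then this thick cutset is convex.
\item Let $(S_u,\epsilon)$ and $(S_v,-\epsilon)$ lie at the ends of an edge $uv$, with $v\in S_u$ and $u\in S_v$. Suppose that, for each triangle $uvy$, exactly one of $y\in S_u$ and $y\in S_v$ holds. Then their germs along $uv$ agree.
\end{enumerate}
\end{lemma}

\begin{proof}
If convexity fails, then two pendants are joined by a reduced path of at most two edges disjoint from $S$. Adding an edge at each end contradicts $5$-convexity. For (ii), if $y\in S_u$, then both cutsets give $uvy$ the sign $\epsilon$ and the base $vy$. The other case is symmetric.
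\end{proof}

It is convenient to have exactly $k$ triangles on each edge, where $k$ is the bound on thickness. To each edge with too few triangles, attach the missing number, each with a new third vertex. Repeat this indefinitely, and call the union $\hat X$. If we number the new triangles on each edge, then the $G$-action extends to $\hat X$. For $v\in X$, the link of $v$ in $\hat X$ is a $k$-regular graph obtained from $Lk_X(v)$ by attaching trees, so it has the same girth.

We will define pieces and labels using subgraphs $S$ of these larger links. To get a system on $X$, keep the pieces at vertices $v\in X$ for which $S$ meets $Lk_X(v)$, replace $S$ by $S\cap Lk_X(v)$, and retain the labels on edges of $X$. This preserves $n$-convexity and the gluing equations on edges of $X$.

\subsection{Heights and undistorted hypergraphs}

Fix a vertex $o$, and let the \emph{height} $h(v)$ be the distance from $o$ to $v$ in $X^{(1)}$. Let $D(v)$ be the set of neighbours of $v$ of smaller height. Call $v$ \emph{double} if $|D(v)|=2$, and call an edge \emph{level} if its ends have equal height.

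\begin{lemma}\label{lem:height}
\begin{enumerate}[label=(\roman*)]
\item For $v\neq o$, the set $D(v)$ is one vertex or two adjacent vertices. The ends of a level edge have exactly one common lower neighbour. No triangle has all its vertices at one height.
\item Two distinct neighbours of $v$ of height $h(v)$ are joined in $Lk(v)$ by a path with interior vertices in $D(v)$, and of length at most $1+|D(v)|$.
\item If both ends of a level edge are double, then their common lower neighbour is double, and its link has girth $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a systolic complex, the common lower neighbours of a simplex at constant positive height span a non-empty simplex \cite[Lemma 7.7]{JS06}. In dimension $2$ this is (i). Part (ii) follows by applying (i) to the two level edges.

For (iii), let the edge be $uv$, with $D(u)=\{a,b\}$ and $D(v)=\{b,c\}$. Then $a\neq c$. By (ii), the path $a,u,v,c$ in $Lk(b)$ closes up to a cycle of length at most $4+|D(b)|$.
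\end{proof}

For a pendant $y$ of $S$, let $W(S,y)$ be the set of vertices of the link outside $S$ that are adjacent both to $y$ and to another pendant. These sets are empty if $S$ is $5$-convex. In negative curvature we can allow them to be non-empty.

\begin{prop}\label{prop:seven}
Suppose that all links have girth at least $7$, and that all pieces come from $4$-convex subgraphs. Suppose also that, for each base $uy$ in a carrier, the subgraphs $S_u,S_y$ at its ends satisfy $W(S_u,y)\cap W(S_y,u)=\emptyset$. Then the system is undistorted.
\end{prop}

\begin{proof}
Take a geodesic in the $1$-skeleton of a carrier $N$, with image $v_0,\ldots,v_n$ in $X$. Since each $K$ is an induced subgraph, $v_{i-1}$ and $v_{i+1}$ are distinct and not adjacent.

We claim that no vertex $w$ is adjacent to all of $v_{i-1},v_i,v_{i+1},v_{i+2}$. Suppose that $w$ is such a vertex. If $w$ lies in the subgraph $K$ at $v_i$ or at $v_{i+1}$, then, as these subgraphs are induced, the fan of three triangles at $w$ lifts to $N$. This shortens the geodesic. Otherwise $v_{i-1},v_{i+1}$ are pendants at $v_i$, and $v_i,v_{i+2}$ are pendants at $v_{i+1}$. Then $v_iv_{i+1}$ is a base and $w$ lies in both its sets $W$, contrary to the hypothesis.

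Measure heights from $v_0$, so that the first step goes up. By Lemma \ref{lem:height}(i), an upward step cannot be followed by a downward one. Suppose that the upward step $v_{i-1}v_i$ is followed by a level step, and let $w$ be the common lower neighbour of $v_i,v_{i+1}$. Then $w\neq v_{i-1}$, so $v_i$ is double and $w$ is adjacent to $v_{i-1}$. By Lemma \ref{lem:height}(iii), $D(v_{i+1})=\{w\}$. The next step cannot go down, since $w$ is adjacent to $v_i$. It cannot be level, since $w$ would then be adjacent to $v_{i+2}$. So it goes up.

It follows that $h(v_n)\geq n/2$, which proves the proposition.
\end{proof}

\subsection{Thickness three}

We use paths with three edges. Such a path has two vertices of degree $1$ and two of degree $2$, which is the balance that Lemma \ref{lem:subgraph}(ii) calls for. In girth at least $8$ these paths are $5$-convex, and Theorem \ref{thm:A}(iii) applies directly. The extra data below are needed only for girth $7$.

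\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
Work in $\hat X$, with $k=3$. A reduced path $S=x_0x_1x_2x_3$ in a link is $4$-convex. By the girth bound, $W(S,y)$ is empty unless $y$ is adjacent to an end of $S$, say $x_0$. In that case $w\in W(S,y)$ exactly when $w,y,x_0,x_1,x_2,x_3$ lie consecutively on a $7$-cycle.

Fix $y,x_0,x_1,x_2$. There are two choices for $x_3$, and two neighbours $w\neq x_0$ of $y$. A given $x_3$ has at most one $w$ in $W(S,y)$, as otherwise two paths of length $3$ would join $y$ to $x_3$. A given $w$ lies in $W(S,y)$ for at most one $x_3$, as otherwise two paths of length $3$ would join $w$ to $x_2$. So there is a bijection $x_3\mapsto w(S,y)$ between the two pairs such that
\[
W(S,y)\subseteq\{w(S,y)\}.
\]
Choose these bijections. A piece at $v$, of weight $1$, consists of:
\begin{enumerate}[label=\roman*)]
\item an unoriented reduced path $S=x_0x_1x_2x_3$ in $Lk(v)$ and a sign,
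\item a chosen pendant $y$ at each end of $S$, together with the vertex $w(S,y)$,
\item a bijection $\omega$ from $\{x_1,x_2\}$ to the two vertices other than $v$ that span a triangle with $x_1x_2$.
\end{enumerate}

A label is a tuple $(u,v,\epsilon,p,q,r,w)$. Here $uv$ is an edge, $uvp$, $uvq$, $uvr$ are its three triangles, and $w\neq v$ spans a triangle with $uq$. The edge $uv$ receives this label from:
\begin{enumerate}[label=\alph*)]
\item each piece at $u$ of sign $\epsilon$ whose path $S$ begins $v,p$, whose chosen pendant at $v$ is $q$, and for which $w(S,q)=w$;
\item each piece at $v$ of sign $-\epsilon$ whose path begins $r,u,q$, and for which $\omega(u)=w$.
\end{enumerate}
This gives each piece exactly one label on each of its four edges. By Lemma \ref{lem:subgraph}(ii), the label determines the germ.

In a) there are two choices for the third vertex of $S$, and then $w$ determines the fourth. There are two choices for the other pendant and two for $\omega$. In b) there are two choices for the fourth vertex and four for the pendants, while $\omega$ is determined. Both totals are $8$, so the gluing equations hold. To make the weights $G$-invariant, choose the bijections independently and uniformly among the admissible ones, and weight each piece by the probability that it occurs. The totals are unchanged.

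Now restrict to $X$, which can only shrink the sets $W$. Consider a flap $vuq$ in a carrier, with base $uq$, so that $uq$ is an edge of the path at $v$. If $W(S_u,q)$ is non-empty, then $v$ is an end of the path at $u$, so $u$ is an inner vertex of the path at $v$. If $W(S_q,u)$ is also non-empty, then $uq$ is the middle edge of that path. The labels now give
\[
W(S_u,q)\subseteq\{\omega(u)\},\qquad W(S_q,u)\subseteq\{\omega(q)\},
\]
and $\omega(u)\neq\omega(q)$. By Proposition \ref{prop:seven} the system is undistorted.

Every cycle in a link properly contains one of our paths, so every vertex is split. Theorem \ref{thm:filling} completes the proof.
\end{proof}

\subsection{Thickness four}

Here we need subgraphs of average degree $2$, so finite trees no longer suffice. We construct suitable subgraphs by a local random rule.

\begin{lemma}\label{lem:random}
There are constants $p_1,p_2,p_3,p_4$, with $p_3>p_1$, for which the following holds. Every $4$-regular graph of girth at least $70$ has an automorphism-invariant random $5$-convex subgraph $S$, without isolated vertices, such that for each vertex $x$ and each non-empty set $J$ of edges at $x$, the probability that $J$ is the set of edges of $S$ at $x$ equals $p_{|J|}$.
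\end{lemma}

\begin{proof}
Let $m=3^{14}$, and define $p$ by $(1-p)^m=1/4$. Then $mp\leq\log4<1.4$. Declare each vertex a \emph{seed} independently with probability $p$. A \emph{connector} is a reduced path of length $15$ between two seeds. It is \emph{bad} if it comes within distance $4$ of a connector with which it shares no endpoint, and \emph{good} otherwise. Let $S$ be the union of the good connectors.

Suppose that a reduced path of length at most $4$ joins two vertices of $S$. Good connectors containing these vertices share an endpoint, so the vertices are also joined by a reduced path in $S$ of length at most $30$. By the girth bound the two paths coincide. Thus $S$ is $5$-convex.

The edges of $S$ at $x$ are determined by the seeds in the ball of radius $34$ about $x$. This ball is isomorphic to a ball in the $4$-regular tree, so the probability of $J$ depends only on $|J|$.

Condition on $x$ being a seed. There are $4m$ reduced paths of length $15$ from $x$. The $4$-neighbourhood of each has at most $161+15\cdot81=1376$ vertices, and each vertex lies on $32m$ unoriented reduced paths of length $15$. So the probability that a bad connector ends at $x$ is at most
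\[
4mp\cdot1376\cdot32m\cdot p^2=176128\,(mp)^3/m<1/8.
\]
Each edge at $x$ starts a connector with probability $3/4$, independently. So exactly three do so with probability $27/64$, and exactly one with probability $3/64$.

Suppose that exactly three do, and that no bad connector ends at $x$. Then $x$ has degree $3$ in $S$. Indeed, a good connector with $x$ in its interior would have to end at the far endpoints of three different connectors from $x$. On the other hand, a vertex of degree $1$ in $S$ is a seed at which either exactly one edge starts a connector, or some bad connector ends. Hence
\[
4p_3\geq p\Big(\frac{27}{64}-\frac18\Big)>p\Big(\frac{3}{64}+\frac18\Big)\geq4p_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
Work in $\hat X$, with $k=4$. In each link take the distribution of Lemma \ref{lem:random}. Add each single edge with weight $p_3-p_1$, and each single vertex with weight $p_4$. The total weight of the subgraphs that contain $x$ and have edge set $J$ at $x$ is now
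\[
p_4,\ p_3,\ p_2,\ p_3,\ p_4\qquad\text{for }|J|=0,1,2,3,4.
\]
So it is unchanged when $J$ is replaced by its complement.

Use each subgraph with both signs. Label an edge by the end at which $\epsilon=+$, and by a set of triangles: this is $J$ for a piece of sign $+$, and the complement of $J$ for a piece of sign $-$. By Lemma \ref{lem:subgraph}, labels determine germs and the cutsets are convex. The gluing equations follow from the symmetry above.

After restricting to $X$, merging identical pieces and discarding those of weight zero, finitely many pieces remain at each vertex. Single edges have positive weight, so every vertex is split. Now apply Theorem \ref{thm:A}(iii).
\end{proof}

\section{Application to trivalent triangle groups}\label{sec:triangle}

Let $G$ be as in Theorem \ref{thm:C}. The triangle of groups is developable \cite[Theorem II.12.28]{BH99}. Thus $G$ acts properly on a simply connected triangle complex $X$, transitively on triangles and preserving the three types of vertices. Each link is trivalent and bipartite, and the vertex group acts transitively on its edges.

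The links at one type of vertex have girth $g\geq8$. We call these vertices \emph{hubs}, and call an edge with no hub as an endpoint a \emph{rim}. Triangles with angles $\pi/4,\pi/3,\pi/3$ make $X$ a $CAT(-1)$ space, so $G$ is hyperbolic. Each rim lies in the links of exactly three hubs. Two rims meeting at a vertex $y$ lie together in the link of at most one hub, since $Lk(y)$ has no $4$-cycle.

Form $X'$ by joining each hub to the midpoints of the rims in its link. Adjacency and heights will always refer to $X$.

\subsection{Cutsets at hubs}

\begin{lemma}\label{lem:theta}
The link of a hub contains either a $5$-convex cycle of length $g$, or a $4$-convex theta graph made of three paths of length $4$.
\end{lemma}

\begin{proof}
If a shortest cycle is not $5$-convex, then some path of length at most $4$ outside it joins two of its vertices. This gives $g\leq4+g/2$. So $g=8$, and the path has length $4$ and joins antipodal vertices. The resulting theta graph has diameter $4$, so it is $4$-convex.
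\end{proof}

Let $Z$ be this subgraph, or any $G$-translate of it. An \emph{exit} of $Z$ is an edge of the link joining a vertex of $Z$, its \emph{inner end}, to a pendant. Since $Z$ is $4$-convex and has minimum degree $2$, we have the following.
\begin{enumerate}[label=(Z\arabic*)]
\item Distinct exits are disjoint, and any edge joining ends of two distinct exits lies in $Z$.
\end{enumerate}
In the cycle case, $5$-convexity gives more.
\begin{enumerate}[label=(Z\arabic*),start=2]
\item Let $yy'$ be an exit with inner end $y'$. No path of length at most $2$ avoiding $y'$ joins $y$ to an end of another exit.
\end{enumerate}

We mark each vertex of degree $2$ in $Z$ as \emph{paired} or \emph{unpaired}. An edge of $Z$ with both ends paired is a \emph{bond}.

In the theta graph, the three midpoints of the paths are unpaired and the other six vertices of degree $2$ are paired. There are no bonds. The paired vertices all have one type, and the unpaired vertices have the other.

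In the cycle we choose the marking at random. Write $1$ for paired and $0$ for unpaired, and use the following cyclic words, with $110$ repeated as often as is needed to reach length $g$.
\[
\begin{array}{c|c|c}
g\bmod3&\text{probability }2/3&\text{probability }1/3\\\hline
0&(110)^*&(110)^*\\
1&(110)^*\,1110&(110)^*\,10\,10\\
2&(110)^*\,10&(110)^*\,1110\,1110
\end{array}
\]
Then apply a uniformly random symmetry of the cycle. Each vertex is unpaired with probability $1/3$. It is as likely to be paired and on no bond as it is to be on two bonds.

A piece at a hub $a$ consists of a marked translate $Z\subseteq Lk(a)$, a sign $\epsilon$, and, for each bond $f$, a bijection $\omega(f,\cdot)$ from the ends of $f$ to the two other hubs whose links contain $f$. Its cutset $C$ is the set of midpoints of the exits. The component containing $Z$ has sign $\epsilon$, the rest has sign $-\epsilon$, and there are no flaps. We weight the pieces by choosing the translate, the sign and the bijections uniformly and independently, and the marking as above.

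The label on the segment from $a$ to the midpoint of an exit records the signs of the two ends of the exit, its inner end $y$, and one of the following \emph{states}:
\begin{enumerate}[label=\roman*)]
\item $U$, if $y$ is unpaired;
\item $P_0$ or $P_2$, if $y$ is paired and lies on no bond or on two bonds, respectively;
\item $(f,\omega(f,y))$, if $y$ lies on exactly one bond $f$.
\end{enumerate}
There are four states of the last kind. By edge transitivity, we can scale the weights so that the totals are as follows, for each rim and each choice of signs. In the theta case, $U$ has weight $1$ at one end of the rim, and $P_0$ has weight $2$ at the other. In the cycle case, at either end, $U$ has weight $1$, each of $P_0,P_2$ has weight $\tau$, and each of the other four states has weight $(1-\tau)/2$. Here $\tau\in[0,1]$ is a constant.

\subsection{Solving the gluing equations}

At the midpoint of a rim $e=yy'$, let $C$ consist of the three segments leading to hubs, and give the two ends of $e$ opposite signs, in either order. Every such midpoint is then split, so the system will be filling.

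A piece at the midpoint gives one hub the inner end $y'$ and the state $U$. It gives the other two hubs $a,a'$ the inner end $y$ and paired states. For each choice of signs, of the end $y$, and of the first hub, we distribute a total weight of $1$ as follows.

In the theta case $y$ must have the paired type, and both states are $P_0$. In the cycle case, give weight $\tau/2$ to each of $(P_0,P_2)$ and $(P_2,P_0)$. Give weight $(1-\tau)/4$ to each of four pairs
\[
\big((f,w),(f',w')\big),
\]
one for each choice of edges $f\neq e$ of $Lk(a)$ and $f'\neq e$ of $Lk(a')$ at $y$. We choose the hubs $w,w'$ so that:
\begin{enumerate}[label=\roman*)]
\item for fixed $f$ the map $f'\mapsto w$ is a bijection, and for fixed $f'$ the map $f\mapsto w'$ is a bijection;
\item if the link of some hub contains both $f$ and $f'$, then $w$ and $w'$ both equal that hub.
\end{enumerate}
This is possible because two rims at $y$ have at most one common hub. Indeed, the hub in ii) is unique and differs from $a$ and $a'$. For fixed $f$, the two choices of $f'$ cannot give the same hub, as they already share $a'$. The same holds for fixed $f'$. So ii) prescribes partial bijections, and we complete them. We average over all completions to keep $G$-invariance, and omit pieces of weight zero.

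Each hub receives a paired state for two of the three choices of first hub. The totals therefore agree with those at the hubs, and we have a cutset system.

Consider a reduced path in the universal cover of a hypergraph. Let $a_0,a_1,\ldots$ be the successive hubs on it, with subgraphs $Z_0,Z_1,\ldots$, and let $e_i$ be the rim between $a_{i-1}$ and $a_i$. Our choices have two consequences.
\begin{enumerate}[label=(Z\arabic*),start=3]
\item If an end of $e_i$ lies in both $Z_{i-1}$ and $Z_i$, then it is paired in both.
\item The link of a hub $w$ cannot contain a path $y_1,y_2,y_3,y_4$ such that $y_m\in e_{i+m}$ for all $m$, and $y_my_{m+1}$ is a bond of $Z_{i+m}$ for $m=1,2,3$.
\end{enumerate}
To see (Z4), note that $P_2$ is only matched with $P_0$. So at both $y_2$ and $y_3$ the states are of the last kind. Condition ii) then gives $\omega(y_2y_3,y_2)=w=\omega(y_2y_3,y_3)$, which is impossible.

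\subsection{The hypergraphs are undistorted}

Keep the path above. It may be taken to be infinite, since the hypergraphs have no leaves. Measure heights from $a_0$. We use Lemma \ref{lem:height}(i) without comment, along with the fact that each triangle contains exactly one hub.

\begin{lemma}\label{lem:step}
Suppose that $e_{i+1}$ misses $D(a_i)$, and let $n=h(a_i)$. Then $h(a_{i+1})>n$, and one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $D(a_{i+1})\subseteq e_{i+1}$.
\item $h(a_{i+1})=n+1$ and $D(a_{i+1})=\{y,z\}$, with $y\in e_{i+1}$ and $z\notin e_{i+1}$. Moreover $D(y)=\{x,w\}$, where $x\in D(a_i)$ and $w$ is a hub adjacent to $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ends of $e_{i+1}$ have height $n$ or $n+1$, and do not both have height $n$. If both have height $n+1$, then $a_i$ is their only common lower neighbour. So $h(a_{i+1})=n+2$, and (i) holds.

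Otherwise $e_{i+1}=yy'$, with $h(y)=n$ and $h(y')=n+1$. Then $D(y')=\{a_i,y\}$, so $h(a_{i+1})=n+1$ and $y\in D(a_{i+1})$. If (i) fails, then $D(a_{i+1})=\{y,z\}$. Take $x$ and $w$ to be the common lower neighbours of the level edges $a_iy$ and $yz$.
\end{proof}

Call an index $i$ \emph{good} if $e_{i+1}$ misses $D(a_i)$, and either $i=0$ or $e_i$ meets $D(a_i)$. By (Z1), an index $i$ with $\emptyset\neq D(a_i)\subseteq e_i$ is good. In particular, $h(a_1)=2$ and the index $1$ is good.

\begin{lemma}\label{lem:progress}
If $i\geq1$ is good, then there is a good index $j$, with $i<j\leq i+5$, such that $h(a_j)>h(a_i)$ and $h(a_m)\geq h(a_i)$ for $i\leq m\leq j$.
\end{lemma}

\begin{proof}
Let $n=h(a_i)$ and apply Lemma \ref{lem:step}. In case (i), take $j=i+1$. In case (ii), put $y_1=y$ and $y_2=z$, and note that $x$ and $w$ have height $n-1$. Then the following holds for $l=1$:
\begin{quote}
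$(*_l)$\quad $h(a_{i+l})=n+1$, $D(a_{i+l})=\{y_l,y_{l+1}\}$, $y_l\in e_{i+l}$, and $x,y_1,\ldots,y_{l+1}$ is a reduced path in $Lk(w)$.
\end{quote}

Suppose that $(*_l)$ holds and $i+l$ is not good. By (Z1), $y_{l+1}\in e_{i+l+1}$ and the edge $y_ly_{l+1}$ lies in $Z_{i+l}$. The other end of $e_{i+l+1}$ has height $n+1$, so $a=a_{i+l+1}$ has height $n+1$ or $n$.

\textbf{Case a)} $h(a)=n+1$. If $D(a)=\{y_{l+1}\}$, then $i+l+1$ is good. Otherwise write $D(a)=\{y_{l+1},y_{l+2}\}$. The common lower neighbour of this rim is a hub in $D(y_{l+1})$, so it is $w$. Also $y_{l+2}\neq y_l$, since the links of $a$ and $a_{i+l}$ cannot share two rims at $y_{l+1}$. Hence $(*_{l+1})$ holds.

\textbf{Case b)} $h(a)=n$. Let $t$ be the common lower neighbour of $a$ and $y_{l+1}$, so that $D(y_{l+1})=\{w,t\}$. Then $x,y_1,\ldots,y_{l+1},t$ is a reduced path in $Lk(w)$. Its ends have height $h(w)$ and its other vertices are higher. By Lemma \ref{lem:height}(ii), $8\leq g\leq l+5$. So this case requires $l\geq3$.

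We are therefore done unless we reach $(*_3)$ and $i+3$ is not good. Assume that this happens. By (Z3), $y_2y_3$ is a bond, so we are in the cycle case and may use (Z2).

Since $i$ is good, $x$ is equal or adjacent to a vertex of $e_i\cap D(a_i)$. This gives a path of length at most $2$ in $Lk(a_i)$ from $y_1$ to $e_i$, avoiding the other end of $e_{i+1}$. By (Z2), $y_1\in Z_i$. So $y_1y_2$ is also a bond, by (Z3). By (Z4), $y_3y_4$ is not a bond. As $y_3$ is paired, $y_4$ is unpaired in $Z_{i+3}$, and so $y_4\notin Z_{i+4}$.

If case a) holds for $l=3$, then $i+4$ is good, since otherwise $y_4y_5$ would lie in $Z_{i+4}$.

Suppose that case b) holds, with $a=a_{i+4}$. The inner end of the exit $e_{i+4}$ of $Z_{i+4}$ has height $n+1$, so is neither equal nor adjacent to $t$. By (Z2), $e_{i+5}$ contains neither $t$ nor a neighbour of $t$ in $Lk(a)$. In particular it misses $D(a)$, and Lemma \ref{lem:step} applies at $i+4$. In case (i) of that lemma, take $j=i+5$.

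We rule out case (ii). It would give a double vertex $y\in e_{i+5}$ of height $n$, adjacent to some $r\in D(a)$. Then $r\neq t$, so $a$ is double. Applying Lemma \ref{lem:height}(iii) to the level edges $ay_4$ and $ay$ shows that $t$ and $r$ are double. Applying it to $tr$ shows that their common lower neighbour has a link of girth $6$. But that neighbour is a hub, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $h(a_1)=2$ and $1$ is good, Lemma \ref{lem:progress} gives $h(a_m)\geq m/5$ for all $m\geq1$. So the universal cover $T$ of a hypergraph is quasi-isometrically embedded in $X$, and distinct vertices of $T$ over hubs have distinct images.

A vertex of $T$ over the midpoint of a rim has neighbours over all three hubs of that rim. Two such vertices with the same image would therefore have the same three neighbours, which is impossible in a tree. Hence $T\to X$ is injective.

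The system is undistorted and filling, so $G$ is virtually special by Theorem \ref{thm:filling}. Being infinite and virtually a subgroup of a right-angled Artin group \cite{HW08}, it is linear over $\mathbb{Z}$ and does not have Property $(T)$.
\end{proof}

\end{document}
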